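\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, eucal, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\baselineskip=15pt

\title[Linear orthogonality preservers, with and without locality]{Linear orthogonality preservers of Hilbert $C^*$-modules, with and without locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert $C^*$-modules, orthogonality preservers, local maps, automatic continuity, square-zero elements}
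\subjclass[2020]{46L08, 46H40}

\begin{abstract}
Let $E$ and $F$ be Hilbert modules over an arbitrary $C^*$-algebra $A$. We show that every linear local map $\theta:E\to F$, bounded or not, is an $A$-module map. If $\theta$ also preserves orthogonality, then
$$\la\theta(x),\theta(y)\ra\ =\ u\la x,y\ra\qquad(x,y\in E)$$
for a central positive multiplier $u$ of the closed ideal generated by the inner products of $E$. This proves a conjecture of Leung, Ng and Wong, and we obtain a version for pairs of maps as well. We then drop locality, and determine exactly those $E$ on which every linear orthogonality preserver satisfies $\la\theta(x),\theta(y)\ra=\varphi(\la x,y\ra)$ with $\varphi$ completely positive. When $A$ is unital and $E$ is full, these are precisely the modules on which all linear orthogonality preservers are bounded.
\end{abstract}

\maketitle

\section{Introduction and Notations}

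Two orthogonal vectors $z,z'$ in a Hilbert space have the same length exactly when $z+z'$ is orthogonal to $z-z'$. For this reason, a linear map between Hilbert spaces that preserves orthogonality multiplies all inner products by one constant.

Now let $A$ be a $C^*$-algebra and $E,F$ be Hilbert $A$-modules. A $\C$-linear map $\theta:E\to F$ is an \emph{orthogonality preserver} if $\la x,y\ra=0$ implies $\la\theta(x),\theta(y)\ra=0$. One would like to know how $\la\theta(x),\theta(y)\ra$ is related to $\la x,y\ra$. The Hilbert space answer does not carry over as it stands.

\begin{example}\label{eg:intro}
(a) If $E=F=A$ and $b\in A$, then $\theta(x):=xb$ preserves orthogonality, and $\la\theta(x),\theta(y)\ra=b^*\la x,y\ra b$.

\smnoind
(b) (\cite[Example 1.1]{LNW-rr0}) In the conjugate space $\bar H$ of a Hilbert space $H$, viewed as a Hilbert $\CK(H)$-module, no two non-zero vectors are orthogonal. So every linear map on $\bar H$, even an unbounded one, preserves orthogonality.
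\end{example}

The picture is clear for $A$-module maps. An orthogonality preserving module map multiplies the inner product by a central positive multiplier. This was shown by Ili\v{s}evi\'c and Turn\v{s}ek \cite{IT} for standard $C^*$-algebras, and by Leung, Ng and Wong first for real rank zero \cite[Theorem 2.3]{LNW-rr0} and later for all $A$ \cite{LNW-gen}; see also \cite{FMP}. Frank, Moslehian and Zamani \cite{FMZ} obtained an analogue for pairs of \emph{bounded} module maps.

A weaker requirement is that $\theta$ be \emph{local}, which means that
$$xa=0\quad\text{implies}\quad\theta(x)a=0\qquad(x\in E;\ a\in A).$$
The following was proposed in \cite[Conjecture 1.2]{LNW-rr0}.

\begin{conjecture}[Leung, Ng and Wong]\label{conj}
If $E$ is full and $\theta:E\to F$ is a local orthogonality preserver, then there is a central positive $u\in M(A)$ with $\la\theta(x),\theta(y)\ra=u\la x,y\ra$ for all $x,y\in E$.
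\end{conjecture}

The conjecture is known when $A$ is commutative \cite{LNW-comm}. By the published version of \cite{LNW-rr0}, it also holds when $A$ is a standard $C^*$-algebra, a $W^*$-algebra, or a properly infinite unital $C^*$-algebra of real rank zero. It holds for bounded $\theta$ because bounded local maps are module maps \cite{LNW-auto}. To our knowledge, the general case has remained open. The non-commutative cases just listed depend on a large supply of idempotents.

In this article we prove the following, for every $C^*$-algebra $A$.
\begin{enumerate}
\item Every linear local map into a Hilbert $A$-module is a module map (Theorem \ref{thm:local}).
\item Conjecture \ref{conj} is true. It extends to non-full modules, and to pairs of local maps that are not assumed to be bounded (Theorem \ref{thm:main}).
\item Let $N(E)$ be the linear span of those $z\in E$ that are orthogonal to some $z'\in E$ with $\la z',z'\ra=\la z,z\ra$. For every orthogonality preserver $\theta$, local or not, there is a completely positive map $\varphi$ with $\la\theta(x),\theta(y)\ra=\varphi(\la x,y\ra)$ for $x\in E$ and $y\in N(E)$ (Theorem \ref{thm:twin}).
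\item Such a formula holds on all of $E$, for every $\theta$, if and only if $N(E)$ is closed and $\CK(E)$ has only finitely many characters (Theorem \ref{thm:char}). This leads to a criterion for automatic continuity (Corollary \ref{cor:auto}).
\end{enumerate}

Bounded preservers that are not module maps were studied by Schweizer (see the account in \cite{LNW-gen}) and, for $E=A$, by Gardella and Thiel \cite{GT-weight}. The difficulty in (1)--(4) is the absence of continuity. We overcome it by using square-zero elements in place of idempotents. They play a similar part in the work on Lie ideals in \cite{Rob} and \cite{GT-prime}. The idea of collecting the elements that can be moved from one variable of a bilinear map to the other, and the word ``transferable'', are taken from \cite{GT-zpb}.

Let us fix some notation. Inner products are linear in the second variable, and $x\perp y$ means $\la x,y\ra=0$. We write $I_E$ for the closed linear span of $\{\la x,y\ra:x,y\in E\}$, so that $E$ is full when $I_E=A$. The operators $x\otimes y:z\mapsto x\la y,z\ra$ span a dense subspace of the $C^*$-algebra $\CK(E)$. We denote by $\tilde A$ the algebra $A$ with a new unit adjoined, and by $Z(M(A))$ the center of the multiplier algebra. A \emph{character} is a non-zero homomorphism into $\C$. Ideals are two-sided, and are not assumed to be closed.

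Let $x\in E$ and $a:=\la x,x\ra$. If $g$ is a real continuous function on $(0,\|a\|]$ with $sg(s)^2\to0$ as $s\to0$, we set
$$xg(a)\ :=\ \lim_n xg_n(a)\ \in\ \overline{xA},\qquad\text{where }g_n(s):=g(\max\{s,1/n\}).$$
The limit exists because $\|xf(a)\|^2=\sup_{s\in\sigma(a)}sf(s)^2$ for continuous real $f$. The inner product of two such vectors $xf(a)$ and $xg(a)$ is the function $sf(s)g(s)$ applied to $a$. In particular, $w:=xa^{-1/3}$ satisfies
\begin{equation}\label{eq:root}
\la w,w\ra=a^{1/3}\qquad\text{and}\qquad x=w\la w,w\ra=(w\otimes w)w.
\end{equation}
We call $w$ the \emph{cube root} of $x$.

\section{Local maps are $A$-module maps}

Let $R$ be a unital $C^*$-algebra. We say that $t\in R$ is \emph{separated} if $t=f(h)cg(h)$, where $c\in R$, $h=h^*\in R$, and $f,g\in C(\sigma(h))$ have disjoint closed supports. Note that $t^2=0$ in this case. Let $S(R)$ be the ideal generated by the separated elements.

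\begin{lemma}\label{lem:transfer}
(a) Let $\beta$ be a biadditive map from $R\times R$ to an abelian group such that $\beta(a,b)=0$ whenever $ab=0$. Then
\begin{equation}\label{eq:transfer}
\beta(at,b)\ =\ \beta(a,tb)\qquad(a,b\in R)
\end{equation}
for every $t\in S(R)$.

\smnoind
(b) No irreducible representation of $R$ of dimension at least $2$ vanishes on $S(R)$.
\end{lemma}

\begin{proof}
(a) The set $T$ of all $t\in R$ satisfying \eqref{eq:transfer} is a subring of $R$. Let $t=f(h)cg(h)$ be separated. Choose $f_1,g_1\in C(\sigma(h))$ with disjoint supports such that $f_1=1$ on $\supp f$ and $g_1=1$ on a neighborhood of $\supp g$. Put $e:=f_1(h)$ and $e':=g_1(h)$. Then $et=t=te'$ and $ee'=t^2=0$, whence $(e+t)(t-e')=0$. Therefore
$$0\ =\ \beta(ae+at,\,tb-e'b)\ =\ \beta(ae,tb)-\beta(at,e'b).$$
Since $(1-e)t=0=t(1-e')$, the last two terms are $\beta(a,tb)$ and $\beta(at,b)$. So $T$ contains every separated element.

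Next, for $a\in R$ we have
$$at\ =\ (1-e')at+(e'ae)\,t.$$
The element $(1-e')at$ is separated, as $\supp(1-g_1)$ misses $\supp g$. The elements $e'ae$ and $t$ are separated too. Hence $at\in T$.

Finally, if $v$ is a unitary, then $v^*tv$ is separated, and so $atv=(av)(v^*tv)\in T$. As $R$ is spanned by its unitaries, $S(R)\subseteq T$.

\smnoind
(b) Given such a representation $\pi$, take $h=h^*$ with $\pi(h)$ non-scalar. There are $f,g\in C(\sigma(h))$ with disjoint supports such that $\pi(f(h))\neq0\neq\pi(g(h))$. By irreducibility, $\pi(f(h)cg(h))\neq0$ for some $c\in R$.
\end{proof}

The lemma will reduce the next theorem to a commutative ideal. There we use a gliding hump argument of the kind found in \cite{LNW-auto}.

\begin{theorem}\label{thm:local}
Let $X$ be a complex vector space that is a right $A$-module, and let $F$ be a Hilbert $A$-module. Every linear local map $\theta:X\to F$ is an $A$-module map. If $A$ has no non-zero commutative closed ideal, then every additive local map $\theta:X\to F$ is a linear $A$-module map.
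\end{theorem}

\begin{proof}
Let $\theta$ be additive and local, and put $R:=\tilde A$. If $x\in X$ and $b\in R$ satisfy $xb=0$, then $\theta(x)bc=0$ for all $c\in A$, and so $\theta(x)b=0$. Fix $x\in X$ and $y\in F$, and define $D:R\to A$ by
$$D(a)\ :=\ \la y,\ \theta(xa)-\theta(x)a\ra.$$
Then $D$ is additive, $D(1)=0$, and $D(a)b=0$ whenever $ab=0$. We have to show that $D=0$.

Apply Lemma \ref{lem:transfer}(a) to $\beta(a,b):=D(a)b$. For $a\in R$ and $t\in S(R)$, both $t$ and $at$ lie in $S(R)$, so that
$$D(a)t\ =\ \beta(a,t)\ =\ \beta(at,1)\ =\ \beta(1,at)\ =\ 0.$$
If $\pi$ is an irreducible representation of $R$ of dimension at least $2$, then $\pi(S(R))$ acts non-degenerately by Lemma \ref{lem:transfer}(b). Thus $\pi(D(a))=0$. In other words, $D$ takes values in the closed ideal $I$ of those elements of $A$ that are annihilated by all such $\pi$. Every irreducible representation of $R$ sends $I$ to scalars, so $I$ is central in $R$. In particular $I$ is commutative, and the second assertion follows.

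Assume now that $\theta$ is linear, and write $I=C_0(\Omega)$. Each $\omega\in\Omega$ extends to a character of $R$, and each $b\in R$ gives a continuous function $\hat b$ on $\Omega$. Observe that
\begin{equation}\label{eq:germ}
D(b)(\omega)=0\quad\text{if $\hat b$ vanishes on a neighborhood of $\omega$.}
\end{equation}
Indeed, if $c\in I$ is supported in that neighborhood and $c(\omega)=1$, then $bc=0$ and hence $D(b)c=0$.

Suppose that $U:=\{\omega:D(a)(\omega)\neq0\}$ is non-empty for some $a\in R$. Since $D(a)=D(a-\hat a(\omega)1)$, Relation \eqref{eq:germ} shows that the open set $U$ contains no isolated point. So $U$ is infinite, and it contains pairwise disjoint non-empty open sets $U_1,U_2,\dots$. Pick $\omega_n\in U_n$ and put
$$a_n\ :=\ \frac{n}{D(a)(\omega_n)}\,\big(a-\hat a(\omega_n)1\big).$$
Choose $c_n\in I$ with $0\leq c_n\leq1$ that equals $1$ near $\omega_n$ and is supported in $U_n\cap\{|\hat a_n|<2^{-n}\}$. Then $b:=\sum_na_nc_n$ converges in $I$, and $\hat b-\hat a_n$ vanishes near $\omega_n$. By \eqref{eq:germ}, we get $D(b)(\omega_n)=D(a_n)(\omega_n)=n$ for all $n$. This is impossible, as $D(b)\in C_0(\Omega)$.
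\end{proof}

\begin{remark}
The hypothesis in the second assertion is necessary. A commutative closed ideal of $A$ is central. If $c\neq0$ belongs to such an ideal, then $a\mapsto(ac)^*$ is a non-zero conjugate-linear local map on $A$.
\end{remark}

\section{Orthogonality preserving local maps when $A$ is arbitrary}

Conjecture \ref{conj} already follows from Theorem \ref{thm:local} and the main result of \cite{LNW-gen}. We give instead a direct argument, which needs no positivity and so applies to pairs of maps.

Throughout this section, $V:E\times E\to A$ is a sesquilinear map such that $V(x,y)=0$ whenever $x\perp y$, and
$$V(xa,y)=a^*V(x,y),\qquad V(x,ya)=V(x,y)a\qquad(x,y\in E;\ a\in A).$$
No continuity is assumed. The step in the next proof where a component along $x$ is subtracted from $y$ is adapted from \cite{LNW-rr0, LNW-gen}.

\begin{lemma}\label{lem:irr}
For each irreducible representation $\pi$ of $A$, there is $\lambda_\pi\in\C$ such that $\pi(V(x,y))=\lambda_\pi\pi(\la x,y\ra)$ for all $x,y\in E$.
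\end{lemma}

\begin{proof}
Fix a unit vector $\xi$ in the space of $\pi$, and let $\rho$ be the associated vector state of $A$. We claim that
\begin{equation}\label{eq:state}
\rho(\la x,y\ra)=0\quad\text{implies}\quad\rho(V(x,y))=0.
\end{equation}
Let $\rho(\la x,y\ra)=0$. By Kadison's transitivity theorem, there is a self-adjoint $h\in A$ such that $\pi(h)$ agrees with the orthogonal projection onto $\C\xi$ at the three vectors $\xi$, $\pi(\la x,x\ra)\xi$ and $\pi(\la x,y\ra)\xi$. Replacing $x$ with $xh$ does not change $\rho(V(x,y))$. After this replacement, $a:=\la x,x\ra$ and $c:=\la x,y\ra$ satisfy
$$\pi(a)\xi=\alpha\xi\ \text{ for some }\alpha\geq0,\qquad\text{and}\qquad\pi(c)\xi=0.$$
If $\alpha=0$, then $V(x,y)=a^{1/3}V(w,y)$ with $w$ as in \eqref{eq:root}, and so $\rho(V(x,y))=0$. If $\alpha>0$, choose real functions $g,r\in C_c(0,\infty)$ with $g(\alpha)=1$ and $sr(s)=1$ on $\supp g$. Then $xg(a)\perp y-xr(a)c$, which gives
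$$g(a)V(x,y)\ =\ g(a)V(x,x)r(a)c.$$
Applying $\rho$, we obtain \eqref{eq:state}.

Define conjugate-linear maps $L,M$ from $E$ to its algebraic dual by $Lx:=\rho(V(x,\cdot))$ and $Mx:=\rho(\la x,\cdot\ra)$. By \eqref{eq:state}, $Lx\in\C\,Mx$ for every $x$. Hence $Mx\mapsto Lx$ is a well-defined linear operator on $M(E)$ having every non-zero vector as an eigenvector. It is therefore a scalar $\lambda_\pi$. Replacing $x,y$ with $xa,yb$, we get
$$\rho\big(a^*(V(x,y)-\lambda_\pi\la x,y\ra)b\big)\ =\ 0\qquad(a,b\in A).$$
The lemma follows because $\xi$ is cyclic.
\end{proof}

\begin{proposition}\label{prop:form}
There is a unique $u\in Z(M(I_E))$ with $V(x,y)=u\la x,y\ra$ for all $x,y\in E$. If $V(x,x)\geq0$ for all $x$, then $u\geq0$.
\end{proposition}

\begin{proof}
By \eqref{eq:root}, $V$ takes values in $I_E$, so we may assume that $A=I_E$. For each irreducible representation $\pi$, the function
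$$p_\pi(x)\ :=\ |\lambda_\pi|^{1/2}\|\pi(\la x,x\ra)\|^{1/2}$$
is a continuous seminorm on $E$. By Lemma \ref{lem:irr}, $p_\pi(x)^2\leq\|V(x,x)\|$. The uniform boundedness principle yields $C\geq0$ with $p_\pi(x)^2\leq C\|x\|^2$ for all $\pi$ and $x$.

As $E$ is full, for a given $\pi$ there is $x$ with $\|\pi(\la x,x\ra)\|=1$. Replacing $x$ with $xg(\la x,x\ra)$, where $g(s):=\min\{1,s^{-1/2}\}$, we can also arrange that $\|x\|=1$. Thus $|\lambda_\pi|\leq C$.

Irreducible representations determine the norm of $A$. Consequently,
$$\Lambda:\ \sum_i\la x_i,y_i\ra\ \mapsto\ \sum_iV(x_i,y_i)$$
is well defined and bounded by $C$. Its extension to $A$ satisfies $\pi(\Lambda(a))=\lambda_\pi\pi(a)$ for all $\pi$, and hence $\Lambda(ab)=\Lambda(a)b=a\Lambda(b)$. This means that $\Lambda$ is multiplication by a central multiplier $u$, which is unique by fullness. If $V(x,x)\geq0$ for all $x$, then every $\lambda_\pi$ is non-negative, and so $u\geq0$.
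\end{proof}

\begin{theorem}\label{thm:main}
Let $E$ and $F$ be Hilbert modules over a $C^*$-algebra $A$. Let $\theta,\psi:E\to F$ be linear local maps (not assumed to be bounded) such that $x\perp y$ implies $\theta(x)\perp\psi(y)$. Then there is a unique $u\in Z(M(I_E))$ such that
$$\la\theta(x),\psi(y)\ra\ =\ u\la x,y\ra\qquad(x,y\in E).$$
If $\psi=\theta$, then $u\geq0$ and $\theta$ is bounded. In particular, Conjecture \ref{conj} is true.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:local}, $\theta$ and $\psi$ are module maps. So Proposition \ref{prop:form} applies to $V(x,y):=\la\theta(x),\psi(y)\ra$. When $\psi=\theta$, we have $\|\theta(x)\|^2\leq\|u\|\|x\|^2$.
\end{proof}

\section{Orthogonality preserving $\C$-linear maps without locality}

From now on, an orthogonality preserver on $E$ is allowed to take values in a Hilbert module $F$ over any $C^*$-algebra $B$. Given such a linear map $\theta$, we write
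$$V(x,y)\ :=\ \la\theta(x),\theta(y)\ra\ \in\ B.$$
In view of Example \ref{eg:intro}, we look for a formula $V(x,y)=\varphi(\la x,y\ra)$, where $\varphi$ is defined on the linear span of the inner products and may be unbounded. A linear map $\varphi$ from a self-adjoint ideal $D\subseteq A$ to $B$ is called \emph{completely positive} if $[\varphi(a_{ij})]\geq0$ whenever $[a_{ij}]\in M_n(D)$ is positive in $M_n(A)$.

We say that $z,z'\in E$ are \emph{twins} if $z\perp z'$ and $\la z,z\ra=\la z',z'\ra$. Thus $N(E)$ is the span of the vectors that have a twin.

Let $R$ be the algebra $\CK(E)$ with a new unit adjoined, acting on $E$ in the obvious way. Let $Q$ be the ideal of $R$ generated by the square-zero elements, and let $J$ be the intersection of the kernels of the characters of $R$. For an ideal $P$ of $R$, we write $PE$ for the linear span of $\{kx:k\in P;\ x\in E\}$. If $P$ is closed, so is $PE$, by the Cohen factorization theorem. Since $(kx)\otimes y=k(x\otimes y)$, we have
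\begin{equation}\label{eq:PE}
z\otimes y\in P\qquad(z\in PE;\ y\in E).
\end{equation}

\begin{lemma}\label{lem:basic}
(a) $Q$ is spanned by the products $tv$ with $t^2=0$ and $v\in R$ unitary, and $\overline Q=J$.

\smnoind
(b) $N(E)=QE$ and $\overline{N(E)}=JE$.

\smnoind
(c) For each $x\in E$, there is $w\in\overline{xA}$ such that $x\in(w\otimes w)^mE$ for all $m\in\mathbb N$.

\smnoind
(d) If $P\supseteq Q$ is a prime ideal of $R$, then every linear functional on $E$ that vanishes on $PE$ preserves orthogonality.
\end{lemma}

\begin{proof}
(a) For unitaries $v,v'$, we have $vtv'=(vtv^*)(vv')$. This gives the first statement. Characters vanish on $Q$. No other irreducible representation does, by Lemma \ref{lem:transfer}(b) and the inclusion $S(R)\subseteq Q$. Hence $\overline Q=J$.

\smnoind
(b) If $t^2=0$, then $|t|t=0$, and so $tx$ and $|t|x$ are twins. Conversely, if $z,z'$ are twins, then so are their cube roots $w,w'$. In this case $t:=w\otimes w'$ satisfies $t^2=0$ and $tw'=z$. Now use part (a).

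\smnoind
(c) We may assume that $\|x\|<1$. Put $a:=\la x,x\ra$ and $w:=xg(a)$, where $g(s):=(s|\log s|)^{-1/2}$. For $m\geq0$, let $x_m:=xf_m(a)$, where $f_m(s):=|\log s|^m$. Then $x_0=x$ and $(w\otimes w)x_{m+1}=x_m$, because $sg(s)^2f_{m+1}(s)=f_m(s)$.

\smnoind
(d) Let $x\perp y$. Their cube roots $w_1,w_2$ are orthogonal, so $k_i:=w_i\otimes w_i$ satisfy $k_1k_2=0$. Then $k_2Rk_1$ consists of square-zero elements and lies in $P$. Hence $k_1\in P$ or $k_2\in P$. By \eqref{eq:root}, $x\in PE$ or $y\in PE$.
\end{proof}

We call $k\in R$ \emph{transferable} (for $\theta$) if
$$V(k^*x,y)\ =\ V(x,ky)\qquad(x,y\in E).$$
Such elements form a linear subspace of $R$. Lemma \ref{lem:transfer}(a), applied to $\beta(a,b):=V(a^*x,by)$, shows that this subspace contains $S(R)$. The positivity of $V$ allows us to go further.

\begin{proposition}\label{prop:Q}
Every element of $Q$ is transferable.
\end{proposition}

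\begin{proof}
Fix continuous functions $\gamma_n:\mathbb R\to[0,1]$ that vanish on $(-\infty,\frac1{2n}]$ and equal $1$ on $[\frac1n,\infty)$. For $t\in R$ with $t^2=0$, put
$$t_n\ :=\ t\gamma_n(t^*t)^2\ =\ \gamma_n(tt^*)\,t\,\gamma_n(t^*t).$$
Since $t^*t$ and $tt^*$ are the positive and negative parts of $h:=t^*t-tt^*$, the element $t_n=\gamma_n(-h)t\gamma_n(h)$ is separated. We claim that
\begin{equation}\label{eq:conv}
\theta(t_ny)\ \to\ \theta(ty)\qquad(y\in E).
\end{equation}

Fix $n$, and put $s:=t-t_n$ and $b:=n^{-1/4}|t|^{1/2}$. Functional calculus gives $s^*s\leq b^2$. Let $c:=(b^2-s^*s)^{1/2}$. Both $b$ and $c$ are functions of $|t|$ vanishing at $0$. So they commute, and $bs=cs=0$ because $|t|t=0$. Consider
$$p:=by\qquad\text{and}\qquad q:=sy+cy.$$
Then $\la q,q\ra=\la y,b^2y\ra=\la p,p\ra$, and $\la p,q\ra=\la y,bcy\ra$ is self-adjoint. Therefore $p+q\perp p-q$. Taking the real part of $V(p+q,p-q)=0$, we get $V(p,p)=V(q,q)$. As $sy\perp cy$, it follows that
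$$V(sy,sy)\ \leq\ V(sy,sy)+V(cy,cy)\ =\ V(q,q)\ =\ V(by,by).$$
This says that $\|\theta(ty)-\theta(t_ny)\|\leq n^{-1/4}\|\theta(|t|^{1/2}y)\|$, and \eqref{eq:conv} is proved.

Now let $v\in R$ be a unitary. Since $t_nv\in S(R)$, we have
$$V(v^*t_n^*x,y)\ =\ V(x,t_nvy)\qquad(x,y\in E).$$
Note that $v^*t_n^*x=(v^*t^*v)_n\,v^*x$. Applying \eqref{eq:conv} to the square-zero elements $v^*t^*v$ and $t$, we obtain $V(v^*t^*x,y)=V(x,tvy)$. Lemma \ref{lem:basic}(a) completes the proof.
\end{proof}

The first half of the next proof follows the usual argument for interior tensor products (cf.\ \cite[Proposition 4.5]{Lance}).

\begin{lemma}\label{lem:phi}
Let $G$ be either $E$ or the set of vectors having a twin, and let $D$ be the linear span of $\{\la x,y\ra:x\in E;\ y\in G\}$. Suppose that $y\otimes z$ is transferable for all $y,z\in G$. Then $D$ is a self-adjoint ideal, and there is a $*$-preserving completely positive map $\varphi:D\to B$ with $V(x,y)=\varphi(\la x,y\ra)$ for $x\in E$ and $y\in G$.
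\end{lemma}

\begin{proof}
In both cases $G\tilde A\subseteq G$. Moreover, if $y_1,\dots,y_n\in G$, then the cube root $w=(w_1,\dots,w_n)$ of $(y_1,\dots,y_n)$ in the Hilbert module $E^n$ has all its entries in $G$. Indeed, if $y_j'$ is a twin of $y_j$ for each $j$, then the entries of the cube root of $(y_1',\dots,y_n')$ are twins of the $w_j$.

To see that $\varphi$ is well defined, suppose that $\sum_j\la x_j,y_j\ra=0$, where $x_j\in E$ and $y_j\in G$. With $w$ as above, put $c:=\sum_j\la w_j,x_j\ra$. Then $\la w,w\ra c=\sum_j\la y_j,x_j\ra=0$, so that $w_ic=0$ for all $i$. Since $y_j=\sum_i(w_j\otimes w_i)w_i$, we have
$$\sum_jV(x_j,y_j)\ =\ \sum_{i,j}V\big((w_i\otimes w_j)x_j,\,w_i\big)\ =\ \sum_iV(w_ic,w_i)\ =\ 0.$$

If $y\in G$ has cube root $w$, then $\la x,y\ra=\big\la w\la w,x\ra,w\big\ra$. So $D$ is spanned by the inner products of elements of $G$. It follows that $D$ is a self-adjoint ideal and that $\varphi$ is $*$-preserving.

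Let $m=[a_{ij}]\in M_n(D)$ be positive. Then $m\leq n(\sum_ia_{ii})\otimes1_n$. Using the inequality $\la x,y\ra+\la y,x\ra\leq\la x,x\ra+\la y,y\ra$, we find finitely many $z_k\in G$ such that $m\leq d\otimes1_n$, where $d:=\sum_k\la z_k,z_k\ra$. The cube root $(w_k)$ of $(z_k)$ satisfies $\sum_k\la w_k,w_k\ra=d^{1/3}$. Recall from \cite[1.4.5]{Ped} that if $b^*b\leq e$ in a $C^*$-algebra and $0<\alpha<1/2$, then $b=re^\alpha$ for some $r$. Thus $m^{1/2}=r(d^{1/6}\otimes1_n)$ with $r\in M_n(A)$, and $m=r(d^{1/3}\otimes1_n)r^*$. Consequently,
$$[\varphi(a_{ij})]_{i,j}\ =\ \sum_{k,l}\big[\la\theta(w_kr_{il}^*),\theta(w_kr_{jl}^*)\ra\big]_{i,j}\ \geq\ 0.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:twin}
Let $\theta$ be any orthogonality preserver on $E$. There is a $*$-preserving completely positive map $\varphi$, defined on the linear span of $\{\la x,y\ra:x\in E;\ y\in N(E)\}$, such that
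$$\la\theta(x),\theta(y)\ra\ =\ \varphi(\la x,y\ra)\qquad(x\in E;\ y\in N(E)).$$
\end{theorem}

\begin{proof}
If $y$ has a twin, then $y\otimes z\in Q$ for all $z$, by Lemma \ref{lem:basic}(b) and \eqref{eq:PE}. Apply Proposition \ref{prop:Q} and Lemma \ref{lem:phi}.
\end{proof}

We now decide when $N(E)$ can be replaced with $E$. The obstructions come from non-closed prime ideals, as they do for disjointness preserving functionals on $C_0(\Omega)$ in \cite{BW}.

\begin{theorem}\label{thm:char}
The following are equivalent for a Hilbert $A$-module $E$.
\begin{enumerate}[\rm(i)]
\item For every orthogonality preserver $\theta$ on $E$, there is a completely positive map $\varphi$ on the linear span of $\{\la x,y\ra:x,y\in E\}$ such that
$$\la\theta(x),\theta(y)\ra\ =\ \varphi(\la x,y\ra)\qquad(x,y\in E).$$
\item For every orthogonality preserver $\theta:E\to\C$, the number $\overline{\theta(x)}\theta(y)$ depends only on $\la x,y\ra$.
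\item $N(E)$ is closed, and $\CK(E)$ has only finitely many characters.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is clear.

\smnoind
(ii)$\Rightarrow$(iii). Let $P\supseteq Q$ be a prime ideal of $R$. We claim that every element of $R$ acts as a scalar on $E/PE$. If not, there are a self-adjoint $k\in R$ and $x\in E$ such that $x$ and $kx$ are linearly independent modulo $PE$. Choose a linear functional $\theta$ vanishing on $PE$ with $\theta(x)=1$ and $\theta(kx)=\mathrm i$. It preserves orthogonality by Lemma \ref{lem:basic}(d). Since $\la kx,x\ra=\la x,kx\ra$, condition (ii) gives $-\mathrm i=\mathrm i$. This proves the claim. It follows that either $PE=E$ or $R$ acts on $E/PE$ through a character. In both cases,
\begin{equation}\label{eq:JP}
JE\ \subseteq\ PE.
\end{equation}

Let $x\in JE$, and take $w\in\overline{xA}\subseteq JE$ as in Lemma \ref{lem:basic}(c). Suppose that no power of $w\otimes w$ lies in $Q$. By Zorn's lemma, there is an ideal $P\supseteq Q$ that is maximal among those containing no such power, and $P$ is prime. But \eqref{eq:JP} and \eqref{eq:PE} give $w\otimes w\in P$, a contradiction. So some power of $w\otimes w$ lies in $Q$, and $x\in QE$. By Lemma \ref{lem:basic}(b), $N(E)=JE$ is closed.

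Suppose that $\CK(E)$ has distinct characters $\chi_1,\chi_2,\dots$, and extend them to $R$. Each set $\{x:\chi_n(x\otimes x)=0\}$ is a proper closed subspace of $E$. For $m\neq n$, the set $\{k:\chi_m(k)=\chi_n(k)\}$ is a proper closed subspace of $R$. By the Baire category theorem, there are $x\in E$ and $k\in R$ such that the numbers $\chi_n(x\otimes x)$ are all non-zero and the numbers $\chi_n(k)$ are distinct. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Then
$$P\ :=\ \big\{b\in R:\ \{n:\chi_n(b)=0\}\in\mathcal U\big\}$$
is a prime ideal containing $Q$. By the claim, $(k-\mu)x\in PE$ for some $\mu\in\C$, and so $(k-\mu)(x\otimes x)\in P$. This forces $\chi_n(k)=\mu$ for infinitely many $n$, which is absurd.

\smnoind
(iii)$\Rightarrow$(i). By Lemma \ref{lem:phi}, it suffices to show that all elements of $R$ are transferable. We have $N(E)=JE$. So if $k\in J$ and $\varphi$ is the map in Theorem \ref{thm:twin}, then
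$$V(k^*x,y)\ =\ V(y,k^*x)^*\ =\ \varphi(\la y,k^*x\ra)^*\ =\ \varphi(\la x,ky\ra)\ =\ V(x,ky).$$
Thus the elements of $J$ are transferable.

Now $R/J$ is commutative and finite dimensional. Let $h=h^*\in R$ lift a minimal projection of $R/J$. Choose real continuous functions $f,f_1$ with $f(1)=1$, $\supp f\subseteq[\frac12,\infty)$, $f_1(0)=0$ and $f_1=1$ on $[\frac12,\infty)$. Then $g:=f(h)$ lifts the same projection, $k:=f_1(h)-g$ lies in $J$, and $g(1-g-k)=0$. As $k$ and $gk=kg$ are self-adjoint elements of $J$, we get
\begin{align*}
V(gx,(1-g)y)\ &=\ V(gx,ky)\ =\ V(kgx,y)\ =\ V(x,kgy)\\
&=\ V(kx,gy)\ =\ V((1-g)x,gy).
\end{align*}
Adding $V(gx,gy)$ to both ends, we see that $g$ is transferable. These elements $g$, together with $J$, span $R$.
\end{proof}

The hypothesis of the next result holds whenever $E=A$, and whenever $A$ is unital and $E$ is full.

\begin{corollary}\label{cor:auto}
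Suppose that the inner products of $E$ span $A$ algebraically. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every orthogonality preserver on $E$ is bounded.
\item Every orthogonality preserver $\theta$ on $E$ satisfies $\la\theta(x),\theta(y)\ra=\varphi(\la x,y\ra)$ $(x,y\in E)$ for a completely positive map $\varphi$ on $A$.
\item $N(E)$ has finite codimension in $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
(ii)$\Rightarrow$(i). Positive maps between $C^*$-algebras are bounded, and $\|\theta(x)\|^2\leq\|\varphi\|\|x\|^2$.

\smnoind
(i)$\Rightarrow$(ii). By \cite{ABEV}, a \emph{continuous} bilinear map $\beta$ from $R\times R$ to a Banach space that vanishes on pairs with zero product satisfies $\beta(ak,b)=\beta(a,kb)$ for all $a,k,b\in R$. Taking $\beta(a,b):=V(a^*x,by)$, we see that all elements of $R$ are transferable. Apply Lemma \ref{lem:phi}.

\smnoind
(i)$\Rightarrow$(iii). By (ii) and Theorem \ref{thm:char}, $N(E)=JE$ and $R/J$ is finite dimensional. So $E/N(E)$ is the direct sum of the finitely many Banach spaces $E/(\ker\chi)E$, where $\chi$ runs through the characters of $R$. By (i) and Lemma \ref{lem:basic}(d), every linear functional on each of these spaces is bounded. Hence they are finite dimensional.

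\smnoind
(iii)$\Rightarrow$(ii). If $k\in J$ and $q\in Q$, then $k$ and $k-q$ induce the same operator on the finite dimensional space $E/N(E)$. Its eigenvalues lie in $\sigma(k-q)$, and $\|k-q\|$ can be made arbitrarily small. So $k$ acts nilpotently on $E/N(E)$. Lemma \ref{lem:basic}(c) and \eqref{eq:PE} now give $JE\subseteq N(E)$, so that $N(E)$ is closed.

If $\chi$ is a character of $\CK(E)$, extended to $R$, then $N(E)\subseteq(\ker\chi)E\neq E$ by \eqref{eq:PE}. Thus $\chi$ occurs as a composition factor of the finite dimensional $R$-module $E/N(E)$. There are only finitely many such $\chi$, and Theorem \ref{thm:char} applies.
\end{proof}

We close with examples, which show in particular that neither half of condition (iii) in Theorem \ref{thm:char} can be omitted.

\begin{example}
(a) If $E=E_1\oplus E_1$, then $(x,0)$ and $(0,x)$ are twins, so $N(E)=E$ and Theorem \ref{thm:char}(i) holds. It also holds for $E=\bar H$, where $\CK(E)=\C$ and $N(E)=\{0\}$. For the unbounded maps in Example \ref{eg:intro}(b), $\varphi$ is an unbounded map on the finite rank operators.

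\smnoind
(b) Let $A$ be unital and $E$ be full, and suppose that $\CK(E)$ has no character. Then $N(E)$ is dense in $E$, so the domain of $\varphi$ in Theorem \ref{thm:twin} is a dense ideal of $A$. Hence $1=\sum_i\la x_i,y_i\ra$ with $y_i\in N(E)$, and every $x=\sum_i(x\otimes x_i)y_i$ lies in $N(E)$. Consequently, all orthogonality preservers on $E$ are bounded. This applies to $E=A$ for every unital $C^*$-algebra $A$ without characters.

\smnoind
(c) For $E=A=C[0,1]$, the space $N(E)=\{0\}$ is closed, but $\CK(E)=A$ has infinitely many characters.

\smnoind
(d) By an example of Ozawa \cite[Example 4.4]{GT-comm}, there is a $C^*$-algebra $A$ without characters in which the ideal generated by the commutators is proper. A square-zero element with polar decomposition $t=v|t|$ is the commutator of $v|t|^{1/2}\in A$ and $|t|^{1/2}$. So for $E=A$, the space $N(E)$ is dense but not closed, although $\CK(E)=A$ has no character.
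\end{example}

\end{document}
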